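\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\sC}{\mathsf C}
\newcommand{\sK}{\mathsf K}
\newcommand{\rD}{\mathrm D}
\newcommand{\la}{\lessapprox}
\newcommand{\one}{\mathbf 1}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\avg}{avg}
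\DeclareMathOperator{\dv}{div}

\title{Weak universality for 3d stochastic reaction--diffusion models\\ with a measurable nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the weak universality of the dynamic $\Phi^4_3$ model requires no regularity of the reaction term. Any Borel function of growth $e^{o(x^2)}$ is allowed, once its first four Hermite coefficients are tuned. Furlan and Gubinelli assumed nine derivatives, and Kong and Zhao slightly more than three. Every solution of the microscopic equation converges, for as long as the limit exists. The growth condition cannot be relaxed to $e^{O(x^2)}$. The proof replaces the derivatives of the nonlinearity by integrations by parts along the gradient of the underlying Gaussian field.
\end{abstract}

\noindent\textbf{Keywords:} weak universality, stochastic quantisation equation, discontinuous drift, regularisation by noise.

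\tableofcontents

\section{Introduction}

Let $\LL=\partial_t-\Delta$ and $\T=\R/2\pi\mathbb Z$. We study, for small $\eps>0$, the equation
\begin{equation}\label{micro}
\LL u=-\eps F_\eps(u)+\eta\qquad\text{on }\R_+\times(\T/\eps)^3,
\end{equation}
where $\eta$ is the convolution of a space--time white noise with a fixed $\psi\in C_c^\infty(\R^4)$ of integral one. The mesoscopic fields are
\[
u_\eps(t,x)=\eps^{-1/2}u(t/\eps^2,x/\eps),\qquad \eta_\eps(t,x)=\eps^{-5/2}\eta(t/\eps^2,x/\eps).
\]
We realise all the $\eta_\eps$ as mollifications of one white noise on $\R\times\T^3$.

Let $Z$ be the stationary solution of $(\LL+\eps^2)Z=\eta$, with covariance $\sC$ and variance $\sigma^2$, and let $Y_\eps(t,x)=\eps^{-1/2}Z(t/\eps^2,x/\eps)$. Write $H_n(\cdot\,;s)$ for the monic Hermite polynomials of variance $s$, and $H_n=H_n(\cdot\,;\sigma^2)$. Dropping the index $\eps$, we expand $F=\sum_nf_nH_n$. With $P$ the heat kernel, put $I_n=\int P\,\sC^n$ and
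\begin{equation}\label{gamma}
\gamma_0=\sum_{n\ge3}(n+1)!\,f_nf_{n+1}I_n,\qquad
\gamma_1=\sum_{n\ge3}\big[(n+2)!\,f_nf_{n+2}+(n+1)(n+1)!\,f_{n+1}^2\big]I_n .
\end{equation}
Since $|I_n|\lesssim\sigma^{2n}/n$ for $n\ge3$ (Lemma~\ref{cov}), both series converge absolutely and are $O(\E F(Z)^2)$.

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}
\item[a)] $u_\eps(0)\to u_0$ in probability in $\CC^{-1/2-\kappa}(\T^3)$, for every $\kappa>0$.
\item[b)] For some $C$, $\|u(0)\|_{L^\infty}\le C|\log\eps|^{1/2}$ with probability tending to one.
\item[c)] $F_\eps$ is Borel and $|F_\eps(x)|\le\Upsilon(|x|)$, where $\Upsilon$ is a fixed continuous increasing function with $\log\Upsilon(x)=o(x^2)$ as $x\to\infty$.
\item[d)] The following numbers converge to $\lambda=(\lambda_0,\dots,\lambda_3)\in\R^4$:
\begin{align*}
\lambda_{3,\eps}&=f_3,&\lambda_{1,\eps}&=\eps^{-1}f_1-18\lambda_{3,\eps}^2I_2-\gamma_1,\\
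\lambda_{2,\eps}&=\eps^{-1/2}f_2,&\lambda_{0,\eps}&=\eps^{-3/2}f_0-6\lambda_{2,\eps}\lambda_{3,\eps}I_2-\eps^{-1/2}\gamma_0 .
\end{align*}
\end{enumerate}
\end{assumption}

A discontinuous reaction term can pin $u$ at one of its jumps, so we leave some freedom on the critical set of $u$. A \emph{solution} of \eqref{micro} on $[0,\tau]$ is a bounded mild solution of
\begin{equation}\label{sol}
\LL u=-\eps g+\eta,\qquad |g|\le\Upsilon(|u|),\qquad g=F(u)\ \text{a.e.\ on }\{\nabla u\ne0\},
\end{equation}
for some measurable $g$. This includes all ordinary mild solutions. A solution is \emph{maximal} if it is global or becomes unbounded at the end of its interval of definition. Maximal solutions exist (Lemma~\ref{exist}). We do not claim that they are unique, and we do not require them to be adapted.

The dynamic $\Phi^4_3$ model $u(\lambda)$ started at $u_0$ is the limit of the solutions of $\LL u_\eps=-p_\eps(u_\eps)+\eta_\eps$, where
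\[
p_\eps(x)=\lambda_{3,\eps}H_3(x;\sigma^2/\eps)+\lambda_{2,\eps}H_2(x;\sigma^2/\eps)+(\lambda_{1,\eps}+18\lambda_{3,\eps}^2I_2)x+\lambda_{0,\eps}+6\lambda_{2,\eps}\lambda_{3,\eps}I_2 .
\]
It does not depend on $\psi$ and is defined up to an explosion time $\zeta>0$; see \cite{Hai,CC} and Section~\ref{s:stab}.

\begin{theorem}[Convergence of all solutions]\label{main}
Let Assumption~\ref{ass} hold, and let $T>0$ and $\alpha>1/2$. There are numbers $\delta_\eps\to0$ and events $\Omega_\eps\subset\{\zeta>T\}$ with $\PP(\Omega_\eps)\to\PP(\zeta>T)$ such that, on $\Omega_\eps$, every maximal solution of \eqref{micro} exists on $[0,T/\eps^2]$ and satisfies
\[
\sup_{t\le T}\|u_\eps(t)-u(\lambda)(t)\|_{\CC^{-\alpha}}\le\delta_\eps .
\]
\end{theorem}

The constants in d) make sense whenever $F(Z)$ is square integrable. That condition alone is not enough, even for analytic $F$.

\begin{proposition}[Failure at Gaussian growth]\label{sharp}
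For every $\lambda$ there are polynomials $q_\eps$ of degree at most three, with bounded coefficients, such that $F_\eps(x)=q_\eps(x)-e^{x^2/(6\sigma^2)}$ satisfies d) and $\sup_\eps\E F_\eps(Z)^2<\infty$, while the field $u_\eps$ started at $0$ blows up before time $\eps$ with probability tending to one.
\end{proposition}

We do not determine for which small $c>0$ the growth $e^{cx^2}$ is admissible.

\begin{remark}
If $\lambda_3>0$ then $\zeta=\infty$ almost surely by \cite{MW}; a constant shift of the solution removes $\lambda_2$, and a Cameron--Martin shift removes $\lambda_0$. The convergence is then global in time, with no coercivity condition on $F_\eps$. An example is $F_\eps(x)=c_\eps x-\operatorname{sign}x$, with $c_\eps$ chosen to make $\lambda_{1,\eps}$ converge. Here $\lambda_{3,\eps}=(3\sqrt{2\pi}\sigma^3)^{-1}$.
\end{remark}

\begin{remark}
For initial data that are independent of the noise and converge in law, as in \cite{FG}, Skorokhod's theorem turns Theorem~\ref{main} into convergence in law. For smooth $F$, condition d) is the condition of \cite{FG} written in Hermite series, with one difference. The arXiv version of \cite{FG} has an additional bounded term in $\lambda_{0,\eps}$, proportional to $\lambda_{2,\eps}$. It is the counterterm assigned there to the product of $Y_\eps$ with a field that has no first chaos component. That product is centred, and the term does not arise in our computation.
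\end{remark}

Weak universality for singular SPDEs goes back to Hairer and Quastel \cite{HQ}. For $\Phi^4_3$ it was proved by Hairer and Xu \cite{HX18} for polynomial $F$. Furlan and Gubinelli \cite{FG} treated $F\in C^9$ with exponential growth, locally in time, and Zhu and Zhu \cite{ZZ} extended this to the whole space and to all times under coercivity conditions. The weakest regularity assumption we know of is that of Kong and Zhao \cite{KZ}, who build on \cite{HX19} and allow odd $F\in C^{3,\beta}$, $\beta>0$, of polynomial growth. Three derivatives are what the Taylor expansion of $F$ around $Z$ requires, and they point out that going lower calls for new ideas. For the KPZ equation, energy solutions reach Lipschitz nonlinearities \cite{GP,Yang}, but that method is not available for $\Phi^4_3$. Other noises and operators, with polynomial or analytic $F$, are considered in \cite{SX,EX,Duch,GT}.

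We treat the non-cubic part of $F(u)$ as an external force and show that it vanishes in a norm for which the cubic equation is stable. The reason it vanishes is that $u-Z$ has a small gradient while $Z$ usually does not, so that $F(u)$ is averaged along $Z$. This is in the spirit of regularisation by noise \cite{Davie,CG}. Our field is smooth, so its critical points limit the gain. The problem needs more than $3/2$ derivatives; the space variables supply exactly $3/2$, and using time as well we obtain $8/5$. Two further ideas are borrowed: splitting $F$ into a mollified part and an error \cite{HX19}, and bounding the tail of a chaos expansion by Malliavin derivatives \cite{FG}.

\section{Reduction to a forced cubic model}

In this section we derive Theorem~\ref{main} from a bound on a remainder, Theorem~\ref{rem}, which is proved in Sections~\ref{s:stoch} and~\ref{s:rem}. We fix $T$ and $\kappa\in(0,10^{-4}]$ with $1/2+\kappa<\alpha$, and take $\eps$ small.

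\subsection{Notation and the remainder}

For $z=(t,x)$ let $|z|=\max(|t|^{1/2},|x|)$ and $\langle z\rangle=1+|z|$, and let $B_\ell(z)$ be the corresponding ball. We write $\nabla$ for the spatial gradient and $\partial=(\partial_t,\nabla)$. In the length $|i|$ of a multi-index, time counts twice. Put $\varphi^\ell_z(z+(t,x))=\ell^{-5}\varphi(t/\ell^2,x/\ell)$ and
\[
[A]_\ell(z)=\sup\{|\langle A,\varphi_z^\ell\rangle|:\ \operatorname{supp}\varphi\subset B_1(0),\ \|\varphi\|_{C^6}\le1\}.
\]
Microscopic scales $\ell,m,M,L$ are powers of two in $[1,2/\eps]$, and microscopic times are $O(\eps^{-2})$.

We write $A\la B$ if $A\le\mathcal K_\eps B$ simultaneously for all values of the parameters, including the choice of solution, where $\E\mathcal K_\eps^p\lesssim_p\eps^{-1}$ for every $p$. Thus $\PP(\mathcal K_\eps\le\eps^{-\delta})\to1$ for every $\delta>0$. The relation is stable under products and conditional expectations, and it absorbs powers of $|\log\eps|$.

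If there are polynomially many parameter values, it suffices to prove $\E(A/B)^p\lesssim_p\eps^{-C}$ for each of them, with $C$ independent of $p$. Base points and shifts are reduced to this case by a net, since all our Gaussian functionals are Lipschitz in them with constant $\la\eps^{-C}$. By expanding $\varphi$ in a Fourier series, a moment bound that uses only $\|\varphi\|_{C^1}$ passes to $[\,\cdot\,]_\ell$.

A family of functions is \emph{tame} if it is uniformly bounded by $C_\delta e^{\delta|x|^2}$ for every $\delta>0$. This property is preserved by products, by bounded shifts, and by convolution with any derivative of a uniformly nondegenerate Gaussian density of bounded variance. By Fernique's theorem on unit balls, $|\partial^iZ|\la1$ and $|A(Z)|\la1$ for tame $A$.

Write
\[
u=Z+w,\qquad Q=\sum_{n\le3}f_nH_n,\qquad G=F-Q,\qquad \NN=g-Q(u)+\eps\gamma_0+\eps\gamma_1u .
\]
Then $G$ is tame, and by d)
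\begin{equation}\label{low}
|f_0|+|f_1|\la\eps,\qquad |f_2|\lesssim\eps^{1/2}.
\end{equation}
Equation \eqref{sol} becomes
\begin{equation}\label{forced}
\LL u_\eps=-p_\eps(u_\eps)+\eta_\eps-\eps^{-3/2}\NN(t/\eps^2,x/\eps).
\end{equation}
In mesoscopic variables, let $K$ be a truncation of $e^{-t}P$ as in \cite[Section 5]{Hai}, supported in $B_1(0)$ and such that $e^{-t}P-K$ is smooth. For a bounded function $\RR$ supported in $[0,T]\times\T^3$, set
\[
\tn{\RR}=\sup_{z,\ r\le1}\Big\{r^{\frac32+3\kappa}[\RR]_r(z)+\sum_{j=1,2}r^{\frac{j-1}2+3\kappa}\big[H_j(Y_\eps;\sigma^2/\eps)\,(K*\RR-K*\RR(z))\big]_r(z)\Big\}.
\]

\begin{theorem}[Smallness of the remainder]\label{rem}
Let $t_0=\eps^{-1/5}$ and $\tau\in[t_0,T/\eps^2]$. Let $u=Z+w$ be a solution on $[0,\tau]$ such that
\begin{equation}\label{boot}
|w(z)|\le\eps^{-4\kappa}t^{-1/4},\qquad |w(z)-w(z')|\le\eps^{-4\kappa}t^{-1/2}\langle z-z'\rangle^{1/2}
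\end{equation}
whenever $t_0\le t\le t'\le\tau$ and $|z-z'|\le\sqrt t/2$. Then $\RR=\eps^{-3/2}(\NN\one_{[t_0,\tau]})(t/\eps^2,x/\eps)$ satisfies $\tn{\RR}\la\eps^{3\kappa}$.
\end{theorem}

\subsection{Stability of the cubic equation}\label{s:stab}

\begin{proposition}\label{stab}
There are $\delta_\eps\to0$ and events $\Omega'_\eps\subset\{\zeta>T\}$, with $\PP(\Omega'_\eps)\to\PP(\zeta>T)$, on which the following holds. For all bounded $\RR,\RR_0$ supported in $[0,T]\times\T^3$ with $\tn{\RR}+\sup t^{7/8}|\RR_0|\le\eps^\kappa$, the solution $Y_\eps+v$ of
\[
\LL(Y_\eps+v)=-p_\eps(Y_\eps+v)+\eta_\eps-\RR-\RR_0
\]
started at $u_\eps(0)$ exists on $[0,T]$ and stays within $\delta_\eps$ of $u(\lambda)$ in $\CC^{-\alpha}$. Moreover, for $0<t\le t'\le T$ and $|z-z'|\le\sqrt t/2$,
\begin{equation}\label{vbound}
|v(z)|\le|\log\eps|\,t^{-1/4-\kappa/2},\qquad |v(z)-v(z')|\le|\log\eps|\,t^{-1/2+\kappa}|z-z'|^{1/2-3\kappa}.
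\end{equation}
\end{proposition}

\begin{proof}
Take the $\Phi^4_3$ regularity structure of \cite{Hai}, in which the symbol $\Psi$ for $K*\eta_\eps$ has degree $-1/2-\kappa$, and add a symbol $\Theta$ of degree $-3/2-3\kappa$. We use two results of \cite{Hai}.

(i) Let $c$ be the covariance of $K*\eta_\eps$, $C_1=c(0)$ and $C_2=2\int Kc^2$. The canonical model of $\eta_\eps$, renormalised by $(C_1,C_2)$, converges in probability to a limit independent of $\psi$ \cite[Theorem 10.22]{Hai}. The proof uses only the order of the singularity of $K$, so the factor $e^{-t}$ is immaterial; see also \cite{CH}.

(ii) Let $\mathcal P$ be the lift of convolution with $e^{-t}P$, and let $q$ be a polynomial of degree at most three. The equation
\[
V=\mathcal P\one_{t>0}\big(-q(\Psi+V)-\Theta\big)+V_0
\]
has a unique maximal solution in $\mathcal D^{1+3\kappa,-1/2-\kappa}$. The set of data (model, $q$, $V_0$) for which it lives beyond $T$ is open, and on this set $V$ depends continuously on the data. This is \cite[Theorem 7.8, Corollary 7.12]{Hai}. These results apply because the nonlinearity is locally Lipschitz into $\mathcal D^{\kappa,-3/2-3\kappa}$ by \cite[Proposition 6.12]{Hai}, and $-3/2-3\kappa>-2$. In addition $V-V_0$ depends continuously on the data in $\mathcal D^{1+3\kappa,1/2-3\kappa}$, so its reconstruction does so in the uniform norm.

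Extend the model in (i) by
\[
\Pi_z\Theta=\RR,\qquad \Pi_z(\Psi^j\mathcal I\Theta)=(\Pi_z\Psi^j)\,(K*\RR-K*\RR(z)),\quad j=0,1,2 .
\]
No other symbol containing $\Theta$ occurs in $V$ or in the nonlinearity truncated at degree $\kappa$. The function $s_\eps=Y_\eps-K*\eta_\eps$ converges in $C^\infty_{\rm loc}$, and $\sigma^2/\eps-C_1$ converges. Together with the Schauder estimate for $j=0$, this bounds the new components of the model by $\tn{\RR}$ times a tight random variable. (Test functions in $C^6$ give equivalent model norms \cite[Proposition 3.32]{Hai}.)

Let $V_0$ be the Taylor lift of $s_\eps+e^{-t}P_tv(0)-(e^{-t}P)*\RR_0$. The last term has norm $O(\eps^\kappa)$ in $\mathcal D^{1+3\kappa,1/4}$ by the usual heat kernel bounds. The other two converge in $\mathcal D^{1+3\kappa,-1/2-\kappa}$.

Write $q=\sum q_jx^j$ and let $\phi$ be the reconstruction of $V$. Below degree one,
\[
V=\phi\one-q_3\mathcal I\Psi^3-\mathcal I\Theta-(3q_3\phi+q_2)\mathcal I\Psi^2 .
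\]
At the base point, $\Psi^2\mathcal I\Psi^2$ and $\Psi^2\mathcal I\Psi^3$ take the values $-C_2$ and $-3C_2K*\eta_\eps$, and the new products vanish. With $U=K*\eta_\eps+\phi$, the reconstruction of $q(\Psi+V)+\Theta$ is therefore
\[
q_3H_3(U;C_1)+q_2H_2(U;C_1)+(q_1+9q_3^2C_2)U+q_0+3q_2q_3C_2+\RR .
\]
Choose $q$ so that this equals $p_\eps(U)-U+\RR$; then $U=Y_\eps+v$. The coefficients of $q$ converge, because $\sigma^2/\eps-C_1$ and $2I_2-C_2$ do, by dominated convergence.

The data thus converge in probability, uniformly in $\RR,\RR_0$, to data with $\Pi\Theta=0$. These define $u(\lambda)$ and $\zeta$. The claims follow from (ii) and the convergence of $Y_\eps$ in $C([0,T];\CC^{-1/2-\kappa})$. In particular \eqref{vbound} holds because the $\mathcal D^{1+3\kappa,-1/2-\kappa}$ norm of $V$ is tight on $\{\zeta>T\}$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{main}]
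We work on $\Omega'_\eps$, intersected with the event in b) and with the event that the finitely many variables $\mathcal K_\eps$ used below are at most $\eps^{-\kappa}$. Let $u$ be any maximal solution.

We have $\LL w=-\eps(g-\eps Z)$. As long as $\|w(t)\|_\infty\le\|w(0)\|_\infty+1$, conditions b) and c) give $|g|+|\NN|\la1$. Since $\eps t_0=\eps^{4/5}$, this persists up to time $t_0$. Hence $\RR_0=\eps^{-3/2}(\NN\one_{[0,t_0]})(t/\eps^2,x/\eps)$ satisfies
\[
t^{7/8}|\RR_0|\la\eps^{\frac78\cdot\frac95-\frac32}=\eps^{3/40}.
\]

Suppose that $\tau=t_0$, or that \eqref{boot} holds up to $\tau$. By Theorem~\ref{rem}, Proposition~\ref{stab} applies to the pair $\RR,\RR_0$. The forced cubic equation has a unique bounded solution, so by \eqref{forced} we have $u_\eps=Y_\eps+v$ up to time $\eps^2\tau$. In microscopic variables, \eqref{vbound} gives \eqref{boot} with $\eps^{-4\kappa}$ replaced by $C|\log\eps|\eps^{-3\kappa}$, which is smaller. So $u$ continues beyond $\tau$, and by continuity \eqref{boot} holds slightly longer. It follows that \eqref{boot} holds up to $T/\eps^2$, and Proposition~\ref{stab} gives the theorem.
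\end{proof}

\section{Estimates on the stochastic terms}\label{s:stoch}

\subsection{Setting}

Fix $R\in[1,2/\eps]$. When $L=R^{4/5}$ is a scale, $\avg$ denotes the average over a ball $B_{CL}(z_0)$, and
\[
\|A\|_{\ell,q}=\big(\avg\,[A]_\ell^q\big)^{1/q},\qquad \ell\le L .
\]
The constant $C$ may be larger on the right of an inequality than on the left; this happens a bounded number of times.

A function $A$ has \emph{order} $k$ if $A=\tilde A^{(k)}$ with $\tilde A$ and $R^{-k}A$ tame. Put $\alpha_n(A)=\E A^{(n)}(Z(0))$, where derivatives under a Gaussian expectation are moved onto the density. We say that $A$ has \emph{rank $r$ at scale $m$} if $|\alpha_n(A)|\lesssim m^{-(r-n)/2}$ for $n<r$.

Let $\rho_R=R\rho(R\,\cdot)$, where $\rho$ is an even probability density in $C_c^\infty(\R)$. Define
\[
G_1=G*\rho_R,\qquad G_*=G_1*\rho_R,\qquad F_*=f_2H_2+f_3H_3+G_* .
\]
The measure $\delta_0-\rho_R*\rho_R$ annihilates affine functions. Therefore
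\begin{equation}\label{h}
G-G_*=h'',\qquad\text{with } R^2h,\ Rh',\ h''\text{ tame}.
\end{equation}
The smooth function $b\mapsto\E G(Z(0)+b)$ vanishes to fourth order at $0$. So for $|b|\lesssim R^{-1/2}$, the functions $G_1^{(k)}(\cdot+b)$ and $G_*^{(k)}(\cdot+b)$ have order $k$, and rank $4-k$ at every scale $m\le R$. By \eqref{low}, $F_*(\cdot+b)$ has order $0$ and rank $3$ at these scales.

By Lemma~\ref{cov} we may write $Z=Z^\circ+Z'$, where the two fields are independent and $Z^\circ$ is a nondegenerate moving average of a white noise, with bounded range. We use the following standard inequalities, for $p\ge2$.
\begin{itemize}
\item The Gaussian Poincar\'e inequality $\|X-\E X\|_p\lesssim\|\rD X\|_p$ for Hilbert space valued $X$, where $\rD$ is the Malliavin derivative, and the bound $\|J_kX\|_p\lesssim\|J_kX\|_2$ for the chaos projections \cite{Nua}.
\item The consequence $\|X-\E[X|Z']\|_p^2\lesssim\sum_i\|X-X^{(i)}\|_p^2$ of Burkholder's inequality, where $X^{(i)}$ is obtained by resampling the noise of $Z^\circ$ in the $i$-th cell of a partition into cells of unit size.
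\item Rosenthal's inequalities: for independent $X_i$, $\|\sum X_i\|_p\lesssim S+(\sum\E|X_i|^p)^{1/p}$, where $S=(\sum\E X_i^2)^{1/2}$ if they are centred and $S=\sum\E X_i$ if they are nonnegative.
\end{itemize}
Suppose that $W(y)\ge0$ depends only on $Z'$ and on $Z^\circ$ restricted to $B_{C\ell}(y)$. Cut $B_{CL}(z_0)$ into cells of size $\ell$, and group them into boundedly many conditionally independent families. Rosenthal's inequality gives
\begin{equation}\label{conc}
\E[W|Z']\la\mu\ \text{ and }\ W\la\beta\quad\Longrightarrow\quad\avg W\la\mu+(\ell/L)^5\beta .
\end{equation}

Finally, let $\|\phi\|_{\cE_1}=\|\phi\|_{L^2}+\|\nabla\phi\|_{L^2}$ and $\|\phi\|_{\cE_2}=\|\phi\|_{\cE_1}+\|\partial\phi\|_{\cE_1}$, with norms taken in space--time. Let $\vartheta_y$ be a smooth cutoff equal to one on $B_1(y)$ and supported in $B_2(y)$.

\subsection{Simple terms}

The next lemma shows that, in mean square, two derivatives of the nonlinearity cost nothing.

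\begin{lemma}\label{lin}
Let $A$ have order $k\le2$, and rank $r\le4$ at scale $\ell$. Then
\begin{equation}\label{lin1}
[A(Z)]_\ell\la\ell^{-r/2}+R^k\ell^{-5},
\end{equation}
and the same bound holds against any fixed bounded test function. If $\ell\le L=R^{4/5}$, then
\begin{equation}\label{lin2}
\|A(Z)\|_{\ell,2}\la\ell^{-r/2},\qquad \avg_y\|\vartheta_yA(Z)\|_{\cE_2^*}^2\la1 .
\end{equation}
\end{lemma}

\begin{proof}
Write $A(Z)=\hat A(Z')+N$ with $\hat A(Z')=\E[A(Z)|Z']$. All derivatives of $\hat A$ are tame. For $X=\langle\hat A(Z'),\varphi_z^\ell\rangle$, the covariance bound $\langle z\rangle^{-1}$ gives $\|\E\rD^nX\|\lesssim|\alpha_n(A)|\ell^{-n/2}$ for $n<r$, and $\|\rD^rX\|_p\lesssim\ell^{-r/2}$. Iterating the Poincar\'e inequality yields $\|X\|_p\lesssim\ell^{-r/2}$.

For $N$, expand $\tilde A(\cdot+Z'(z))$ in the orthonormal Hermite basis for the law of $Z^\circ(z)$. The coefficients $c_n(z)$ satisfy $\sum_nc_n(z)^2\la1$. The correlation function $\mathsf r$ of $Z^\circ$ satisfies $\int|\mathsf r|^n\lesssim n^{-2}$, by Lemma~\ref{cov} and because space--time has four dimensions. By Young's inequality, for any deterministic $\phi$,
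\begin{equation}\label{var}
\E\big[|\langle N,\phi\rangle|^2\,\big|\,Z'\big]\lesssim\sum_{n\ge1}n^k\,\|\mathsf r^n\|_{L^1}\|\phi\,c_{n+k}\|_{L^2}^2\la\|\phi\|_{L^2}^2 .
\end{equation}
Conditionally on $Z'$, the field $N$ is centred and has bounded range of dependence. Also $|N|\la R^k$. Rosenthal's inequality over unit cells gives $[N]_\ell\la\ell^{-5/2}+R^k\ell^{-5}$, which proves \eqref{lin1}. Now \eqref{conc} with $W=[N]_\ell^2$ gives $\avg W\la\ell^{-5}(1+R^4L^{-5})\lesssim\ell^{-5}$. This is the first bound in \eqref{lin2}.

The squared norm of $\cE_2^*$ has Fourier weight $(1+|\xi|^2)^{-1}(1+\omega^2+|\xi|^2)^{-1}$, with $(\omega,\xi)\in\R\times\R^3$. Its integral over $|(\omega,\xi)|\le R^2$ is $O(1+\log R)$, and outside this ball it is at most $R^{-4}$. Use \eqref{var} inside the ball and Plancherel's theorem outside. For $W(y)=\|\vartheta_yA(Z)\|^2_{\cE_2^*}$ we obtain $\E[W|Z']\la1$ and $W\la R^4$, and \eqref{conc} concludes.
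\end{proof}

\subsection{Composite terms}

A \emph{kernel of scale $m$} is a function $\sK$ supported in $B_m(0)$ such that $|\partial^i\sK|\lesssim_im^{-3-|i|}$ if $m\ge2$, and $|\sK|\lesssim P$ if $m=1$. We write $\sK A$ for $\sK*A$. Only the dyadic pieces of $P$ and of the rescaled kernel $K$ will be used. The pieces $P^m$ of $P$, and $P^{\le M}=\sum_{m\le M}P^m$, are defined in Appendix~\ref{a:ker}.

\begin{lemma}\label{bil}
Let $A_1$ have order $1$ and $A_2$ order $0$, with ranks $(3,3)$ or $(2,4)$ at scale $m$. Let $\sK$ be a kernel of scale $m$, and put
\[
e(b)=\int\sK(y)\,\E[A_1(Z(y)+b)A_2(Z(0)+b)]\,dy .
\]
Then $|e''(0)|\lesssim1$ and, for $\ell\ge m$,
\[
\big[A_1(Z)\,\sK A_2(Z)-e(0)-e'(0)Z\big]_\ell\la\ell^{-1}+(m^2+Rm^{1/2})\ell^{-5/2}.
\]
\end{lemma}

\begin{proof}
For a pair $z,z'$ let $d$ be their Euclidean distance truncated at $1$, and let $s=\langle z-z'\rangle$. Put $U=(Z(z),(Z(z')-Z(z))/d)=U^\circ+U'$. Then $A_1(Z(z))A_2(Z(z'))=\Gamma(U)$, where
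\begin{equation}\label{pair}
\Gamma(x_1,x_2)=(\partial_{x_1}-d^{-1}\partial_{x_2})\big[\tilde A_1(x_1)A_2(x_1+d\,x_2)\big].
\end{equation}
The vector $U^\circ$ is uniformly nondegenerate. Hence $\E[\Gamma(U)|Z']=\hat\Gamma(U')$, where every derivative of $d\cdot\hat\Gamma$ is tame.

We claim that any derivative $\Gamma^{(k)}$ of order $k\le4$ satisfies
\begin{equation}\label{coef}
|\E\Gamma^{(k)}(U)|\lesssim d^{-1}s^{-(6-k)/2}\qquad\text{for }s\lesssim m .
\end{equation}
For bounded $s$ this has just been shown. For large $s$ we have $d=1$, and we use Mehler's formula
\[
\E\big[A_1^{(i)}(Z(z))A_2^{(k-i)}(Z(z'))\big]=\sum_n\frac{\sC(z-z')^n}{n!}\,\alpha_{i+n}(A_1)\,\alpha_{k-i+n}(A_2).
\]
The ranks add up to $6$, so each term with $n\le2$ is $O(s^{-n}s^{-(6-k-2n)/2})$. The other terms add up to $O(s^{-3})$, since $|\alpha_n|\le C^{n+1}\sqrt{n!}$. This proves \eqref{coef}. Since $\int P(t,x)\,dt\lesssim|x|^{-1}$, we also have
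\begin{equation}\label{Kint}
\int|\sK|\,d^{-1}s^{-\beta}\lesssim m^{2-\beta},\qquad0\le\beta\le3 .
\end{equation}
The case $k=2$ now gives $|e''(0)|\lesssim1$.

Let $\phi$ be a test function at scale $\ell$, $X=\langle A_1(Z)\sK A_2(Z),\phi\rangle$ and $\bar X=\E[X|Z']$. We estimate the chaos components of $X$ in turn.

\emph{Chaos $0$ and $1$.} These add up to $\langle e(0)+e'(0)Z,\phi\rangle$ and a term coming from $\E\partial_{x_2}\Gamma$. In the latter we move the difference $Z(z')-Z(z)$ onto $\phi$, and use $|\phi(\cdot+z-z')-\phi|\lesssim\ell^{-6}md$. By \eqref{coef} and \eqref{Kint}, its norm is $\lesssim m^{-1/2}(m/\ell)\ell^{-1/2}\le\ell^{-1}$.

\emph{Chaos $k=2,3,4$.} The covariances between the vectors $U$ attached to $(z,z')$ and to $(\bar z,\bar z')$ are bounded by a multiple of $\max\langle y-\bar y\rangle^{-1}$, over $y\in\{z,z'\}$ and $\bar y\in\{\bar z,\bar z'\}$. By \eqref{Kint}, both marginals of $|\phi(z)\sK(z-z')|d^{-1}s^{-\beta}$ are $O(m^{2-\beta}\ell^{-5})$, and they are supported in a ball of radius $O(\ell)$. Thus \eqref{coef} gives $\|J_kX\|_2\lesssim m^{2-(6-k)/2}\ell^{-k/2}\le\ell^{-1}$.

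\emph{Higher chaos.} The same computation, for $U'$ and with $\beta=0$, gives $\|\rD^5\bar X\|_p\la m^2\ell^{-5/2}$. By the Poincar\'e inequality this bounds $(1-J_0-\dots-J_4)\bar X$. It remains to bound $X-\bar X$. Writing $A_j$ for $A_j(Z)$,
\[
X-X^{(i)}=\langle(A_1-A_1^{(i)})\phi,\sK A_2\rangle+\langle A_2-A_2^{(i)},\sK^*(\phi A_1^{(i)})\rangle,
\]
where the superscript now denotes resampling. Both differences are supported in a ball of radius $O(1)$. By \eqref{lin1}, or trivially if $m=1$, we have $|\sK A_2|\la m^{1/2}$ and $|\sK^*(\phi A_1^{(i)})|\la\ell^{-5}(m+R)$. Hence $\|X-X^{(i)}\|_p\la\ell^{-5}(Rm^{1/2}+m)$. Only $O(\ell^5)$ cells contribute, so $\|X-\bar X\|_p\la\ell^{-5/2}(Rm^{1/2}+m)$.
\end{proof}

\subsection{The renormalisation constants}

\begin{lemma}\label{const}
For $|a|\le R^{-1/2}$ and $M\le\min(\ell,R^{3/5})$,
\[
\big[G_*'(Z+a)\,P^{\le M}F_*(Z+a)-\gamma_0-\gamma_1(Z+a)\big]_\ell\la M^{-1}+(M^2+RM^{1/2})\ell^{-5/2}.
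\]
\end{lemma}

\begin{proof}
Let $e(b)=\int P^{\le M}(y)\E[G_*'(Z(y)+b)F_*(Z(0)+b)]\,dy$. Summing Lemma~\ref{bil} over $m\le M$ gives the claim with $e(a)+e'(a)Z$ in place of $\gamma_0+\gamma_1(Z+a)$. It also gives $|e''|\la1$ on $[-R^{-1/2},R^{-1/2}]$. As $|a|+[Z]_\ell\la M^{-1/2}$, it suffices to prove
\[
|e(0)-\gamma_0|\la M^{-1},\qquad|e'(0)-\gamma_1|\la M^{-1/2}.
\]
Replace $G_*$ by $G$ in both factors. By \eqref{h}, integrating by parts as in \eqref{pair} once or three times, the expectations in $e(0)$ and $e'(0)$ change by $O(\min(d^{-1},R^{-2}d^{-3}))$. The integral of this against $P^{\le M}$ is $O(R^{-1}+R^{-2}M^2)=O(M^{-1})$.

After the replacement, Mehler's formula gives the series \eqref{gamma} with $I_n^M=\int P^{\le M}\sC^n$ in place of $I_n$, and one extra term $24f_2f_4I_2^M$ in $e'(0)$. That term is $\la R^{-1/2}$. Finally $|I_n-I_n^M|\lesssim\sigma^{2n}/(nM)$ for $n\ge3$, by Lemma~\ref{cov}.
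\end{proof}

\section{Bounds on the remainder}\label{s:rem}

\subsection{The estimate on one ball}

Theorem~\ref{rem} will follow from a local statement. What matters in it is that $8/5>3/2$ and $3/5>1/2$.

\begin{proposition}\label{ball}
There is a constant $C_0$ with the following property. Let $R=L^{5/4}\le1/\eps$, and let $u=Z+w$ be a solution that is defined on $B_{C_0L}(z_0)$ and satisfies there
\begin{equation}\label{hyp}
|w|\le R^{-1/2},\qquad|w(z)-w(z')|\le R^{-1}\langle z-z'\rangle^{1/2}.
\end{equation}
Then, for $j=1,2$ and for kernels $\sK$ of scale $m\le L$,
\[
[\NN]_L(z_0)\la R^{-8/5},\qquad[H_j(Z)\,\sK\NN]_L(z_0)\la m^{1-j/2}R^{-3/5}.
\]
\end{proposition}

We assume \eqref{hyp} until the end of Section~\ref{s:exp}. Put $a=w(z_0)$, $\tilde g=g-\eps Z$ and
\[
\TT=g-Q(u)-G_*(u)=h''(u)+(g-F(u)),
\]
where $h''$ is the Borel function $G-G_*$. By \eqref{low},
\begin{equation}\label{dec}
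\NN=G_*(u)+\TT+\eps\gamma_0+\eps\gamma_1u,\qquad|\tilde g-F_*(u)-\TT|\la R^{-1}.
\end{equation}
Let $w_M=\varrho_M*w$, with $\varrho_M$ as in \eqref{param}. Since $\LL w=-\eps\tilde g$, we have $w=w_M-\eps P^{\le M}\tilde g$. We shall compare $w$ with
\[
\bar w=w_1-\eps P^1F_*(Z+a).
\]
From \eqref{hyp}, $|\tilde g|\la1$ and $\nabla P^1\in L^1$ we get
\begin{gather}
|w-a|+|w_M-a|\lesssim R^{-3/5},\qquad|\partial^iw_M|\lesssim R^{-1}M^{1/2-|i|}\quad(i\ne0,\ M\le L),\label{reg1}\\
|w-w_1|+|\bar w-w_1|+|\nabla w|+|\nabla\bar w|\la R^{-1}.\label{reg2}
\end{gather}
By parabolic $L^p$ regularity, $W=1+R|\partial_tw|+R|\nabla^2w|$ satisfies $\avg W^p\la1$ for each $p<\infty$. We may assume that the variable $\mathcal K_\eps$ in \eqref{reg2} is at most $\frac12R^{1/3}$. Otherwise $R\la1$, and the proposition follows from $|\NN|\la1$.

\subsection{Integration by parts along the field}

For a locally Lipschitz $\tilde A$ and a bounded Sobolev function $u$, the chain rule $\partial\tilde A(u)=\tilde A'(u)\partial u$ holds a.e.\ for any Borel representative of $\tilde A'$. Write
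\[
|A|_{-1,y}=\sup\{|\langle A,\phi\rangle|:\ \operatorname{supp}\phi\subset B_4(y),\ \|\phi\|_{\cE_1}\le1\}.
\]

\begin{lemma}\label{ibp1}
There is a field $\Xi\ge1$, depending only on $Z$ and $R$, with $\avg\Xi^2\la1$ and the following property. If $A$ has order $1$, $|v|\lesssim1$ and $|\nabla v|\la R^{-1}$, then $|A(Z+v)|_{-1,y}\la\Xi(y)$. Moreover $|\TT|_{-1,y}\la R^{-1}\Xi(y)$.
\end{lemma}

\begin{proof}
Let $\Lambda^2=|\nabla Z|^2+R^{-1}$ and $X=\Lambda^{-2}\nabla Z$. Then
\[
A(Z+v)=X\cdot\nabla\big(\tilde A(Z+v)\big)+A(Z+v)\,\Lambda^{-2}(R^{-1}-\nabla Z\cdot\nabla v),
\]
so $|\langle A(Z+v),\phi\rangle|\la\int\Lambda^{-1}|\nabla\phi|+\Lambda^{-2}|\phi|$. This is $\lesssim\Xi(y)\|\phi\|_{\cE_1}$ for
\[
\Xi(y)^2=1+\int\Lambda^{-2}+\iiint\frac{\Lambda^{-2}(t,x)\Lambda^{-2}(t,x')}{|x-x'|}\,dx\,dx'\,dt,
\]
where all points range over $B_4(y)$. The last term is a multiple of a squared $L^2_t\dot H^{-1}_x$ norm.

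Given $Z'$, the vector $\nabla Z(t,x)\in\R^3$ has a bounded density, so $\E[\Lambda^{-2}|Z']\lesssim1$. Given also $\nabla Z(t,x)$, the vector $\nabla Z(t,x')$ has covariance $\gtrsim|x-x'|^2$ by Lemma~\ref{cov}. The conditional mean of $\Lambda^{-2}(t,x')$ is then $\lesssim\min(R,|x-x'|^{-2})$. Hence $\E[\Xi^2|Z']\lesssim1+\log R$. Since $\Xi^2\lesssim R^2$, \eqref{conc} gives $\avg\Xi^2\la1$.

For $\TT$, apply the first bound to $A=Rh''$. The function $g-F(u)$ vanishes unless $\nabla Z=-\nabla w$, so it is $\la R^{-1}\Lambda^{-2}$.
\end{proof}

\begin{lemma}\label{ibp2}
$\|\TT\|_{1,1}\la R^{-8/5}$.
\end{lemma}

\begin{proof}
Let $\delta=R^{-2/5}$ and $\Lambda_1=|\nabla Z|+\delta$. Take a smooth $\chi$ with $\one_{[-1,1]}\le\chi\le\one_{[-2,2]}$, and put $\chi_1=\chi(|\nabla Z|/\delta)$, $\chi_2=\chi(\partial_tZ/\delta)$. We split a test function $\phi$ at scale $1$ as
\[
\phi=\phi(1-\chi_1)+\phi\chi_1(1-\chi_2)+\phi\chi_1\chi_2=\phi_1+\phi_2+\phi_3 .
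\]

On the support of $\phi_1$ we have $|\nabla Z|\ge\delta\ge2|\nabla w|$. With $S_u\phi=-\dv(\phi\nabla u/|\nabla u|^2)$, two integrations by parts give
\[
\langle h''(u),\phi_1\rangle=\langle h'(u),(S_u-S_Z)\phi_1\rangle+\langle h(u),S_uS_Z\phi_1\rangle .
\]
Since $|\nabla^i\phi_1|\la\Lambda_1^{-i}$, we have $|(S_u-S_Z)\phi_1|\la R^{-1}\Lambda_1^{-3}W$ and $|S_uS_Z\phi_1|\la\Lambda_1^{-4}W$. By \eqref{h} and $\Lambda_1\la1$, this part is $\la\int R^{-2}\Lambda_1^{-4}W$.

For $\phi_2$ we use $h''(u)\,\partial_tZ=\partial_t(h'(u))-h''(u)\,\partial_tw$ and integrate by parts once in time. Both $\phi_2/\partial_tZ$ and its time derivative are $\la\delta^{-1}(|\partial_tZ|+\delta)^{-1}\one_{|\nabla Z|\le2\delta}$. For $\phi_3$, and for $g-F(u)$, we take absolute values. Altogether $[\TT]_1(y)\la\int_{B_1(y)}\nu W$, where
\[
\nu=\frac{R^{-2}}{\Lambda_1^4}+\frac{\one_{|\nabla Z|\le2\delta}}{R\delta(|\partial_tZ|+\delta)}+\one_{|\nabla Z|,|\partial_tZ|\le2\delta}+\one_{|\nabla Z|\le R^{-2/3}}\le4 .
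\]
Given $Z'$, the vector $\partial Z\in\R^4$ has a bounded density. Therefore
\[
\E[\nu|Z']\la R^{-2}\delta^{-1}+R^{-1}\delta^2+\delta^4+R^{-2}\lesssim R^{-8/5},
\]
and $\avg\nu\la R^{-8/5}$ by \eqref{conc}. H\"older's inequality gives $\avg(\nu W)\la(\avg\nu)^{1-1/p}$, and $p$ is arbitrary.
\end{proof}

\subsection{Expansion of the nonlinearity}\label{s:exp}

\begin{proof}[Proof of Proposition~\ref{ball}]
We use Lemma~\ref{multi}(a) throughout to pass from smaller to larger scales.

\emph{Step 1: a Taylor formula with constant shifts.} Let $k_b(v)=\int_a^v(v-v')\rho_R(v'-b)\,dv'$. Since $G_*=G_1*\rho_R$,
\[
\cS(v):=G_*(Z+v)-G_*(Z+a)-G_*'(Z+a)(v-a)=\int G_1''(Z+b)\,k_b(v)\,db .
\]
Here $k_b(a)=0$ and $|k_b^{(n)}|\lesssim R^{n-1}$ for $n\ge1$. For $v=w_1$ and $v=\bar w$, only $|b-a|\lesssim R^{-3/5}$ contributes. The solution now enters only through $k_b(v)$, which we treat as a test function.

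By \eqref{hyp} and \eqref{reg1}, $k_b(w_1)$ satisfies the hypotheses of Lemma~\ref{multi}(c) with $M=1$. By \eqref{lin2}, $\|G_1''(Z+b)\|_{m,2}\la m^{-1}$. Integrating in $b$ gives
\begin{equation}\label{S1}
\|\cS(w_1)\|_{\ell,2}\la R^{-6/5}\ell^{-1}+R^{-8/5}.
\end{equation}
Next, $\partial(\bar w-w_1)=-\eps P^1(F_*'(Z+a)\partial Z)$. Lemma~\ref{ibp1} and \eqref{energy} give $\|\vartheta_y\partial\bar w\|_{\cE_1}\la R^{-1}\Xi(y)$. We have
\[
\nabla\partial k_b(v)=k_b'(v)\nabla\partial v+k_b''(v)\nabla v\,\partial v,
\]
and $|k_b''(v)\nabla v|\la1$ for $v=w_1,\bar w$. Hence $\|\vartheta_y(k_b(\bar w)-k_b(w_1))\|_{\cE_2}\la R^{-1}\Xi(y)$. The second bound in \eqref{lin2} and the Cauchy--Schwarz inequality yield
\begin{equation}\label{S2}
\|\cS(\bar w)-\cS(w_1)\|_{1,1}\la R^{-3/5}R^{-1}=R^{-8/5}.
\end{equation}

\emph{Step 2: first order.} Write $G_*(u)-G_*(Z+w_1)$ as an integral of $G_*'$ along a segment. Lemma~\ref{ibp1} and \eqref{reg2} give
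\[
\|G_*(u)-G_*(Z+w_1)\|_{1,2}+\|\TT\|_{1,2}\la R^{-1}.
\]
By Lemma~\ref{multi}(c), both $G_*'(Z+a)(w_1-a)$ and $H_2(Z)(w_1-a)$ are $\la R^{-3/5}\ell^{-1}+R^{-1}$ in $\|\cdot\|_{\ell,2}$. The increment of $f_2H_2+f_3H_3$ between $Z+a$ and $u$ equals $3f_3H_2(Z)(w_1-a)$, up to a pointwise error $\la R^{-1}$. With \eqref{dec} and \eqref{S1} we conclude that, for $\ell\le L$,
\begin{equation}\label{first}
\|\NN-G_*(Z+a)\|_{\ell,2}+\|\tilde g-F_*(Z+a)\|_{\ell,2}\la R^{-3/5}\ell^{-1}+R^{-1}.
\end{equation}
Similarly, writing $F_*(u)-F_*(Z+a)$ as an integral of $F_*'$ and using Lemma~\ref{ibp1}, we get $|\tilde g-F_*(Z+a)|_{-1,y}\la R^{-3/5}\Xi(y)$. As $w-\bar w=-\eps P^1(\tilde g-F_*(Z+a))$, \eqref{energy} gives $\|\vartheta_y(w-\bar w)\|_{\cE_1}\la R^{-8/5}\Xi(y)$. One more application of Lemma~\ref{ibp1} shows that
\begin{equation}\label{swap}
\|G_*(u)-G_*(Z+\bar w)\|_{1,1}\la R^{-8/5}\avg\Xi^2\la R^{-8/5}.
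\end{equation}

\emph{Step 3: second order.} Let $R^{2/5}\le\ell\le L$, and let $M$ be the largest scale not exceeding $\ell^{3/2}R^{-3/5}$. Then $M\le\min(\ell,R^{3/5})$ and $(M^2+RM^{1/2})\ell^{-5/2}\lesssim M^{-1}$. From $w_1=w_M-\eps\sum_{2\le m\le M}P^m\tilde g$ we obtain the identity
\begin{align*}
\NN-G_*(Z+a)={}&\TT+\big(G_*(u)-G_*(Z+\bar w)\big)+\cS(\bar w)+\eps\gamma_1(w-a)\\
&+G_*'(Z+a)(w_M-a)\\
&-\eps\sum_{2\le m\le M}G_*'(Z+a)\,P^m\big(\tilde g-F_*(Z+a)\big)\\
&-\eps\big(G_*'(Z+a)\,P^{\le M}F_*(Z+a)-\gamma_0-\gamma_1(Z+a)\big).
\end{align*}
We bound each line in $\|\cdot\|_{\ell,1}$.
\begin{itemize}
\item The first is $\la R^{-6/5}\ell^{-1}+R^{-8/5}$, by Lemma~\ref{ibp2}, \eqref{S1}, \eqref{S2} and \eqref{swap}.
\item The second is $\la R^{-3/5}\ell^{-3/2}+R^{-1}M^{-1}$, by Lemma~\ref{multi}(c) with $r=3$.
\item In the third, each term is $\la R^{-1}m^{1/2}(R^{-3/5}m^{-1}+R^{-1})\lesssim R^{-8/5}$, by Lemma~\ref{multi}(b), \eqref{lin2} and \eqref{first}.
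\item The fourth is $\la R^{-1}M^{-1}$, by Lemma~\ref{const}.
\end{itemize}
Therefore
\begin{equation}\label{second}
\|\NN-G_*(Z+a)\|_{\ell,1}\la R^{-2/5}\ell^{-3/2},\qquad R^{2/5}\le\ell\le L .
\end{equation}

\emph{Step 4: conclusion.} Take $\ell=L$ in \eqref{second}. Since $[G_*(Z+a)]_L\la L^{-2}=R^{-8/5}$, the first claim follows.

Using \eqref{first} for $m\le R^{2/5}$ and \eqref{second} otherwise, we have $\|\NN-G_*(Z+a)\|_{m,1}\la R^{-3/5}m^{-1}$ for all $m\le L$. The function $A_1=m^{j/2-1}H_j$ has rank $2$ at scale $m$, and $[A_1(Z)]_m\la m^{-1}$. By Lemma~\ref{multi}(b),
\[
\big[A_1(Z)\,\sK(\NN-G_*(Z+a))\big]_L(z_0)\la R^{-3/5}.
\]
It remains to bound $[A_1(Z)\sK G_*(Z+a)]_L$. If $m\ge R^{3/5}$, Lemma~\ref{multi}(b) and \eqref{lin1} bound it by $m^{-1}\le R^{-3/5}$. If $m\le R^{3/5}$, we use Lemma~\ref{bil} with $A_2=G_*(\cdot+a)$ and $\ell=L$, whose error is $\la R^{-7/10}$. Mehler's formula gives
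\[
e(0)=m^{j/2-1}\alpha_j(A_2)\!\int\!\sK\sC^j,\qquad
e'(0)=m^{j/2-1}\Big(\alpha_{j+1}(A_2)\!\int\!\sK\sC^j+j\alpha_{j-1}(A_2)\!\int\!\sK\sC^{j-1}\Big).
\]
Here $|\alpha_n(A_2)|\lesssim R^{-(4-n)/2}$. So $|e(0)|\lesssim R^{-1}$ and $[e'(0)Z]_L\la R^{-1/2}L^{-1/2}$, which proves the second claim.
\end{proof}

\subsection{Summing over scales}

\begin{proof}[Proof of Theorem~\ref{rem}]
Let $\bar\NN=\NN\one_{[t_0,\tau]}$, so that $|\bar\NN|\la1$. With the cutoffs of Appendix~\ref{a:ker}, write $\bar K(t,x)=\eps^3K(\eps^2t,\eps x)$ as a sum of kernels $K^m$ of scale $m\lesssim1/\eps$. We claim that, at every point and for $m\le\ell$,
\begin{equation}\label{all}
[\bar\NN]_\ell\la\ell^{-31/20},\qquad[H_j(Z)K^m\bar\NN]_\ell\la m^{1-j/2}\ell^{-11/20}.
\end{equation}

Suppose first that $B_{C_1\ell}(z)$ lies in the slab $t_0\le t\le\tau$, with $C_1$ large compared to $C_0$. Let $L$ be the largest scale not exceeding $\ell^{31/40}$, so that $R\asymp\ell^{31/32}$. Near $z$ we have $t\ge\max(t_0,\ell^2)$, and hence $R\le\eps^{1/320}t^{1/2}$. Since $8\kappa<1/320$, \eqref{boot} implies \eqref{hyp}. Proposition~\ref{ball} and Lemma~\ref{multi}(a) give the first bound in \eqref{all}, and the second for $m\le L$. For $L<m\le\ell$ the second follows from Lemma~\ref{multi}(b), because $[H_j(Z)]_m\la m^{-j/2}$ and $[\NN]_{2m}\la\ell^{-31/20}$ near $z$. If $B_{C_1\ell}(z)$ is disjoint from the slab, both quantities vanish.

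For general $z$, use a partition of unity in time adapted to the layers at parabolic distance of order $\ell'\le\ell$ from $\{t=t_0\}\cup\{t=\tau\}$. Such a layer fills a fraction $O((\ell'/\ell)^2)$ of $B_\ell(z)$, and on it we apply the previous case at scale $\ell'$. On the innermost layer, $\ell'=1$, we use $|\bar\NN|\la1$. Since $31/20<2$, summing gives the first bound. For the second we stop at $\ell'=m$, where the first bound and Lemma~\ref{multi}(b) give $m^{1-j/2}m^{-11/20}$. This proves \eqref{all}.

By \eqref{all}, $|K^m\bar\NN|\la m^{9/20}$, and $|\partial^iK^m\bar\NN|\la m^{9/20-|i|}$ if $m\ge2$. Consequently
\begin{align*}
\big[H_j(Z)(\bar K\bar\NN-\bar K\bar\NN(z))\big]_\ell(z)
&\la\sum_{m\le\ell}\big(m^{1-\frac j2}\ell^{-\frac{11}{20}}+m^{\frac9{20}}\ell^{-\frac j2}\big)+\sum_{m>\ell}\frac\ell m\,m^{\frac9{20}}\ell^{-\frac j2}\\
&\la\ell^{\frac{1-j}2-\frac1{20}} .
\end{align*}
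Under the change of variables, $K*\RR=\eps^{1/2}\bar K\bar\NN$ and $H_j(Y_\eps;\sigma^2/\eps)=\eps^{-j/2}H_j(Z)$. At a scale $r\asymp\eps\ell$, each term in $\tn{\RR}$ is thus $\la r^{3\kappa}\ell^{-1/20}\lesssim\eps^{3\kappa}$. For $r<\eps$ the same bound follows from $|\bar\NN|\la1$ and from $|\bar K\bar\NN-\bar K\bar\NN(z)|\la1$ on $B_1(z)$.
\end{proof}

\appendix

\section{Kernel and covariance estimates}\label{a:ker}

Let $\chi$ be a smooth cutoff equal to one on $B_{1/2}(0)$ and supported in $B_1(0)$. With $P$ the heat kernel of $\R^3$, put $P^{\le M}=P\,\chi(t/M^2,x/M)$, $P^1=P^{\le1}$ and $P^m=P^{\le m}-P^{\le m/2}$. Then
\begin{equation}\label{param}
\LL P^{\le M}=\delta_0-\varrho_M,\qquad\varrho_M=M^{-5}\varrho(t/M^2,x/M),
\end{equation}
with $\varrho$ smooth, supported in $B_1(0)$ and of integral one. It follows that the Fourier transform of $P^1$ is $O((1+|\xi|^2)^{-1})$, so
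\begin{equation}\label{energy}
\|\vartheta_yP^1A\|_{\cE_1}\lesssim|A|_{-1,y}.
\end{equation}

\begin{lemma}\label{multi}\leavevmode
\begin{enumerate}
\item[(a)] For $m\le\ell$, $[A]_\ell(z)$ is at most a constant times the average of $[A]_m$ over $B_{2\ell}(z)$.
\item[(b)] If $\sK$ has scale $m\ge2$, then $[A_1\sK A_2]_m\lesssim m^2[A_1]_m[A_2]_{2m}$. For $m=1$ the same holds with the local $C^6$ norm of $A_1$ in place of $[A_1]_1$.
\item[(c)] Let $r\ge2$, and suppose $\|A\|_{m,2}\la m^{-r/2}$ for all $m\le L$. Let $k$ satisfy
\[
|k|\lesssim R^{-3/5},\quad|k(z)-k(z')|\lesssim R^{-1}\langle z-z'\rangle^{1/2},\quad|\partial^ik|\lesssim R^{-1}M^{1/2-|i|}\ \ (i\ne0).
\]
Then $\|Ak\|_{\ell,2}\la R^{-3/5}\ell^{-r/2}+R^{-1}M^{(1-r)/2}$ for $M\le\ell\le L$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), write $\phi=\int\phi\,\varrho_m(\cdot-y)\,dy$. For (b), note that $|\partial^i\sK A_2|\lesssim m^{2-|i|}[A_2]_{2m}(z)$ on $B_m(z)$; if $m=1$, test $A_2$ against $\sK^*(A_1\phi)$. For (c), write
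\[
k=(k-\varrho_M*k)+\sum_{M\le m<\ell}(\varrho_m-\varrho_{2m})*k+\varrho_\ell*k .
\]
The $i$-th derivative of the piece at scale $m$ is $O(R^{-1}m^{1/2-|i|})$, also for $i=0$. By (a), this piece contributes $R^{-1}m^{1/2}\|A\|_{m,2}$. The last piece contributes $R^{-3/5}\|A\|_{\ell,2}$.
\end{proof}

\begin{lemma}\label{cov}
Let $d$ be the Euclidean distance between $z$ and $z'$, truncated at $1$. The following hold uniformly in small $\eps$.
\begin{enumerate}
\item[(a)] $|\partial^i\sC(z)|\lesssim\langle z\rangle^{-1}e^{-\eps^2|t|/2}$.
\item[(b)] On an extension of the probability space, $Z=Z^\circ+Z'$ with independent stationary Gaussian summands. The field $Z^\circ$ is a white noise convolved with a fixed function in $C_c^\infty$, and the covariance of $Z'$ satisfies (a). The covariance matrices of
\[
\partial Z^\circ(z),\qquad\Big(Z^\circ(z),\frac{Z^\circ(z')-Z^\circ(z)}d\Big),\qquad\Big(\nabla Z^\circ(z),\frac{\nabla Z^\circ(z')-\nabla Z^\circ(z)}d\Big)
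\]
are bounded above and below.
\item[(c)] The correlations of $Z$ and of $Z^\circ$ between $z$ and $z'$ are at most $e^{-cd^2}$ in absolute value. Moreover $I_2\lesssim|\log\eps|$ and, for $n\ge3$ and $M\le1/\eps$, $|I_n|\lesssim\sigma^{2n}/n$ and $|I_n-I_n^M|\lesssim\sigma^{2n}/(nM)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $\sC$ is the convolution of the covariance of $\eta$ with $\frac12\int_{|t|}^\infty e^{-\eps^2s}P^{\rm per}(s,x)\,ds$. The periodic heat kernel satisfies $P^{\rm per}(s,x)\lesssim s^{-3/2}e^{-c|x|^2/s}+\eps^3$.

(b) The spectral density of $Z$ is $|\hat\psi|^2/(\omega^2+(|\xi|^2+\eps^2)^2)$. Choose $\psi_1\in C_c^\infty$ with $\int\psi_1\ne0$ and $|\hat\psi_1|^2(\omega^2+(|\xi|^2+1)^2)\le1$. Give $Z^\circ$ the density $|\hat\psi\hat\psi_1|^2$, and $Z'$ the nonnegative difference.

The upper bounds follow from smoothness. For the lower bounds, note that the density of $Z^\circ$ is positive near the origin. A nontrivial linear combination of values and derivatives of $Z^\circ$ therefore has positive variance, since its symbol is a nonzero entire function. This covers each $z'\ne z$, and also the limits $d\to0$, in which the difference quotient becomes a directional derivative. Distant points are independent, so compactness gives uniformity.

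(c) By (b), $\operatorname{Var}(Z(z)\pm Z(z'))\ge\operatorname{Var}(Z^\circ(z)\pm Z^\circ(z'))\gtrsim d^2$, which bounds the correlations. On $B_1(0)$ we get $\int P|\sC/\sigma^2|^n\lesssim\int|x|^{-1}e^{-cn|x|^2}dx\lesssim1/n$. For $n\ge3$, the region $|z|\ge M/2$ of the torus contributes
\[
\lesssim e^{-cn}\int_0^\infty\max(M,\sqrt t)^{-3}dt\lesssim e^{-cn}/M .
\]
On $B_M(0)$ we have $|P^{\rm per}-P|\lesssim\eps^3$, which contributes $O(\eps^3M^2/n)$. The bound on $I_2$ follows from (a).
\end{proof}

\section{Existence and blow-up}

\begin{lemma}\label{exist}
For every bounded initial condition, \eqref{micro} has a maximal solution in the sense of \eqref{sol}.
\end{lemma}

\begin{proof}
Let $u^n$ solve \eqref{micro} with nonlinearity $F^n=F*\rho_n$. These solutions are uniformly bounded on a time interval that depends only on $\Upsilon$ and on local bounds for the data. Along a subsequence, $F^n(u^n)$ converges weakly-$*$ to some $g$, and $(u^n,\nabla u^n)\to(u,\nabla u)$ locally uniformly for $t>0$. Clearly $|g|\le\Upsilon(|u|)$.

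Near a point where $\nabla u\ne0$, the images of Lebesgue measure under $u^n$ and $u$ have uniformly bounded densities for large $n$. Approximating $F$ in $L^1_{\rm loc}$ by continuous functions shows that $F^n(u^n)\to F(u)$ in $L^1$ there. So \eqref{sol} holds. Iterating the construction gives a maximal solution.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
The variable $e^{Z^2/(6\sigma^2)}$ has second moment $\sqrt3$. Choose $f_3,f_2,f_1,f_0$, in this order, so that $\lambda_{i,\eps}=\lambda_i$. This defines $q_\eps$, and its coefficients are bounded. In particular $F_\eps\le C$.

Suppose that $u$ exists on $[0,1/\eps]$. The statements below hold with probability tending to one. On the slab $1/(2\eps)\le t\le1/\eps$, the maximum principle gives
\[
w\ge-\|P_tZ(0)\|_\infty-C\eps t-\eps^2t\sup|Z|\ge-C'.
\]
For any fixed $\theta>0$, Lemma~\ref{cov}(a) shows that the slab contains $c_\theta\eps^{-4}$ points with mutual correlations at most $\theta$. By Slepian's lemma, the maximum of $Z$ is at least $\sigma\sqrt{7.5|\log\eps|}$. Also $|\partial Z|\le|\log\eps|$. So the slab contains a parabolic ball of radius $r=|\log\eps|^{-1}$ on which $Z-C'\ge\sigma\sqrt{7|\log\eps|}$.

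On this ball, $y=w+C'\ge0$ satisfies $\LL y\ge\frac12\eps^{-1/6}e^y$. Let $\bar y(t)$ be the average of $y$ against the first Dirichlet eigenfunction of the spatial ball. By Jensen's inequality,
\[
\bar y'\ge-Cr^{-2}\bar y+\tfrac12\eps^{-1/6}e^{\bar y}\ge\tfrac14\eps^{-1/6}e^{\bar y}.
\]
Thus $\bar y$ blows up within time $4\eps^{1/6}<r^2$, a contradiction.
\end{proof}

\end{document}
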